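# The optimal error in the one-shot quantum joint typicality lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sen's one-shot quantum joint typicality lemma perturbs a $k$-partite state so that a single test accepts it and rejects many tensor products of its marginals at once. If the individual tests have error $\epsilon$, the combined error is $\epsilon^{\Theta(1/k)}$, with a constant doubly exponential in $k$. We determine the optimal dependence on $\epsilon$, measuring the perturbation by infidelity. For bipartitions it is $\Theta(\sqrt\epsilon)$, for every $k\ge3$. For partitions into at most $r$ blocks it is $\Theta(\epsilon^{1/(d+1)})$, where $d=\min\{r-1,\lfloor k/2\rfloor\}$. The upper bound tensors the state with a fixed ancilla and has singly exponential constants. Such constants are also obtained for the general classical quantum lemma. The lower bound holds for all perturbations, all product ancillas and all tests.

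## 1 Introduction

Inner bounds in network information theory need one test that accepts the right state and rejects several wrong ones. Classically, one designs a test for each wrong state and intersects the tests. Quantum tests need not commute, and this long obstructed the construction of simultaneous decoders [3]. Sen [1] removed the obstruction with a quantum joint typicality lemma, at a large cost in error. This paper determines how much of that cost is necessary.

### 1.1 Intersecting quantum tests

A *test* is an operator $0\le T\le I$. For states $\rho,\sigma$ define
$$\beta_\epsilon(\rho\|\sigma):=2^{-D_H^\epsilon(\rho\|\sigma)}=\min\{\operatorname{Tr}T\sigma:\ T\text{ a test},\ \operatorname{Tr}T\rho\ge1-\epsilon\},$$
where $D_H^\epsilon$ is the hypothesis testing relative entropy [9]. For a state $\rho$ on $A_1\cdots A_k$ and a partition $\pi$ of $[k]$, let $\rho_\pi:=\bigotimes_{B\in\pi}\rho^{A_B}$.

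Suppose $\rho$ is classical. The pointwise minimum of the optimal tests accepts each $\rho_\pi$ with probability at most $\beta_\epsilon(\rho\|\rho_\pi)$. It rejects $\rho$ with probability at most $\epsilon$ times the number of partitions.

Quantumly, such a test may not exist. Sen's remedy is to enlarge each $A_i$ by an ancilla $K_i$, and to replace $\rho\otimes\tau$, where $\tau$ is a product state of the ancillas, by a nearby state $\rho'$. He constructs a test $T$ with $\operatorname{Tr}T\rho'_\pi\le\beta_\epsilon(\rho\|\rho_\pi)$ for every bipartition $\pi$, and
$$\|\rho'-\rho\otimes\tau\|_1\le2^{k/2+1}\epsilon^{1/4k},\qquad \operatorname{Tr}(I-T)\rho'\le2^{8(k+1)^k}\epsilon^{1/4}+2^{k/2+1}\epsilon^{1/4k}.$$
Behind these numbers lies a trade-off [1, Corollary 3]. A perturbation of size $2^{k/2+1}\delta$ gives a rejection probability whose leading term is $2^{17(k+1)^k}\delta^{-2k}\epsilon$. Even if the perturbation is charged only $O(\delta^2)$, the factor $\delta^{-2k}$ allows nothing better than $\epsilon^{1/(k+1)}$.

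### 1.2 The cost of an intersection

Let $\mathcal F_{k,r}$ be the set of partitions of $[k]$ with at least two and at most $r$ blocks. Let $P$ denote purified distance, so that $P^2$ is the infidelity.

Define $\Delta_{k,r}(\epsilon)$ to be the infimum of all $\Delta$ with the following property. For every $k$-partite state $\rho$ there are ancillas $K_i$, a state $\tau=\bigotimes_i\tau_i$, a state $\rho'$ and a test $T$ such that
$$P(\rho',\rho\otimes\tau)^2\le\Delta,\qquad \operatorname{Tr}(I-T)\rho'\le\Delta,\qquad \operatorname{Tr}T\rho'_\pi\le\beta_\epsilon(\rho\|\rho_\pi)\quad(\pi\in\mathcal F_{k,r}).$$
All these objects may depend on $\rho$. The state $\tau$ must be a product, as it is in Sen's construction. Otherwise shared randomness would make the problem trivial.

> **Theorem 1.** Let $k\ge3$, $2\le r\le k$ and $d=\min\{r-1,\lfloor k/2\rfloor\}$. There is a constant $c_d>0$ such that, for all sufficiently small $\epsilon$,
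> $$c_d\,\epsilon^{1/(d+1)}\ \le\ \Delta_{k,r}(\epsilon)\ \le\ \big(e(er^5)^k\,\epsilon\big)^{1/(d+1)}.$$
> For bipartitions, $c_1\sqrt\epsilon\le\Delta_{k,2}(\epsilon)\le4^k\sqrt\epsilon$.

The table compares the factors that multiply $\epsilon$ in the rejection probability.

| Negative hypotheses | Sen [1] | This paper | Power of $\delta$ is optimal |
|---|---|---|---|
| Bipartitions | $2^{17(k+1)^k}\delta^{-2k}$ | $16^k\,\delta^{-2}$ | for $k\ge3$ |
| At most $r$ blocks | $2^{17(k+1)^k}\delta^{-2k}$ | $r^{O(k)}\,\delta^{-2d}$ | for $k\ge3$ |
| General, with $c$ classical registers | doubly exponential $\times\ \delta^{-2k}$ | $2^{O(k(c+\log(k+1)))}\,\delta^{-2k}$ | for $c>k$ |

The exponent $d$ arises from polynomial interpolation. We attach to each set $S$ of parties a weak excitation, which stays coherent in a product of marginals only when $S$ lies inside one block. Each partition thus leaves its own vector on the ancilla, and we need a dual system for these vectors. A polynomial of degree $d$ in the indicators of the events "$S$ lies inside a block" yields a dual vector of norm $O(\delta^{-d})$.

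For the lower bound, we build a state whose negative hypotheses contain vectors that cancel to order $d$ in a determinant. What remains after the cancellation is a rare part of the state itself. No small perturbation can undo this, so a test that rejects all the negative hypotheses must also reject that part.

### 1.3 Related work

Tilting, labelled flags and the use of the complement of a tilted span are due to Sen [1], and we use all three. His method has been applied to broadcast, interference and relay channels [2, 4, 5].

The closest later work is by Wilde [6]. He treats the labels as an auxiliary state tensored to the output of a multiple access channel, and controls the tilted span by a Gram matrix. For $c$ senders and a fixed perturbation, he obtains a packing bound with coefficient $2^{O(c\log c)}$. Our Proposition 2 rests on the same linear independence principle. Wilde's theorem concerns the decoding of an ensemble, and his optimality statements concern particular steps of his analysis. We treat the joint typicality lemma for any number of quantum parties, and prove a lower bound against every construction.

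Mosonyi, Szilágyi and Weiner [7] showed that two arbitrary negative hypotheses can be strictly harder to reject together than separately. Collins [8] disproved the simultaneous smoothing conjecture, which concerns the spectra of marginals and involves no test. To our knowledge, no lower bound on the trade-off in Sen's lemma was known.

### 1.4 Organisation of the paper

Section 2 collects preliminary facts. Section 3 constructs the ancilla and the intersection of tests. Section 4 proves the joint typicality lemmas. Section 5 proves the lower bound, and shows that the perturbation cannot be omitted. Section 6 lists open problems.

## 2 Preliminaries

All Hilbert spaces are finite dimensional. The purified distance is $P(\rho,\sigma)=(1-\|\sqrt\rho\sqrt\sigma\|_1^2)^{1/2}$. It does not increase under partial trace, and it satisfies $P^2\le\|\rho-\sigma\|_1\le2P$.

**Fact 1 (Naimark).** Let $J:\mathcal H\to\mathcal H\otimes\mathbb C^2$ be the map $v\mapsto v\otimes|0\rangle$. Every test on $\mathcal H$ equals $J^\dagger RJ$ for some projector $R$.

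**Fact 2 (Uhlmann [10]).** Let $P(\sigma,\sigma')\le\delta$. Every purification of $\sigma$ with a large enough reference system lies within Euclidean distance $\sqrt2\,\delta$ of a purification of $\sigma'$. In particular, $\sqrt{\operatorname{Tr}T\sigma}\le\sqrt{\operatorname{Tr}T\sigma'}+\sqrt2\,\delta$ for every test $T$.

For a random vector $b$ we write $\|b\|:=(\mathbb E\langle b|b\rangle)^{1/2}$. This norm is multiplicative on tensor products of independent vectors.

**Lemma 1.** Let $P(\sigma,\sigma')\le\delta$. Let $b$ be a vector-valued function of a finite random variable, with $\frac12\mathbb E\,bb^\dagger\le\sigma$. Then there is a function $b'$ of the same variable with $\frac12\mathbb E\,b'b'^\dagger\le\sigma'$ and $\|b'-b\|\le2\delta$.

**Proof.** Let the variable take the value $z$ with probability $q_z>0$. Purify $\sigma$ by adding to $\sum_z\sqrt{q_z/2}\;b_z\otimes|z\rangle$ a purification of $\sigma-\frac12\mathbb E\,bb^\dagger$ on further reference directions. Take the purification of $\sigma'$ given by Fact 2, and write its $|z\rangle$ component as $\sqrt{q_z/2}\;b'_z$. Then $\frac12\mathbb E\,b'b'^\dagger\le\sigma'$ and $\frac12\|b'-b\|^2\le2\delta^2$. ∎

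Let $Q=[k]$ be the set of quantum parties, and let $C$ be a disjoint set of $c\ge0$ classical parties. A *block* is a subset of $C\cup Q$ that meets $Q$. A *pattern* is a possibly empty set of blocks whose quantum parts are pairwise disjoint. These are the pseudosubpartitions of [1]. For $c=0$ they include the partitions of $[k]$.

We write $|m|$ for the number of blocks of a pattern $m$. We write $m\preceq\pi$ if every block of $m$ lies inside a block of $\pi$. Let $\chi_m(\pi)$ be $1$ if $m\preceq\pi$ and $0$ otherwise, and put $\chi_S:=\chi_{\{S\}}$.

## 3 Intersection of tests with a tilted ancilla

### 3.1 The ancilla

Fix integers $r\ge2$ and $L\ge1$, and a number $0<\delta\le1$. For a block $S$ and a pattern $m$, define positive weights by
$$a_S^2:=\delta^2\,2^{-c}\,r^{-|S\cap Q|}(1-1/r)^{k-|S\cap Q|},\qquad a_m:=\prod_{S\in m}a_S.$$
The binomial theorem gives $\sum_Sa_S^2\le\delta^2$. Hence
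$$M:=\sum_ma_m^2\le\prod_S(1+a_S^2)\le e^{\delta^2}.\tag{1}$$
The quantum parts of the blocks of $m$ are disjoint, and $(1-1/r)^{-(r-1)}\le e$. Therefore
$$a_m^{-2}\le2^{cd}(er)^k\delta^{-2d}\qquad\text{whenever }|m|\le d\le r-1.\tag{2}$$

The ancilla $K_i$ of party $i\in Q$ has an orthonormal basis consisting of $|0\rangle$ and the symbols $|S,\lambda,j\rangle$. Here $S$ is a block containing $i$, $\lambda\in[L]^{S\cap C}$ and $j\in[L]$. Thus $\dim K_i\le1+2^{c+k-1}L^{c+1}$. We call $S$ the *flag* of the symbol, and put $K:=\bigotimes_iK_i$.

Given labels $l\in[L]^C$, define
$$\Phi_{S,l}:=L^{-1/2}\sum_{j\in[L]}\ \bigotimes_{i\in S\cap Q}|S,l_{S\cap C},j\rangle .$$
Let $|m,l\rangle\in K$ be the tensor product of the $\Phi_{S,l}$ over $S\in m$, with $|0\rangle$ on the remaining parties. For fixed $l$ these vectors have disjoint supports in the computational basis. Let $V_l$ be their span and $\Pi_l$ the projector onto $V_l$. Define
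$$\Omega_l:=M^{-1/2}\sum_ma_m|m,l\rangle,\qquad \varphi_{\pi,l}:=\sum_{m\preceq\pi}a_m|m,l\rangle.$$
Let $\hat\varphi_{\pi,l}$ be the normalisation of $\varphi_{\pi,l}$. By (1),
$$|\langle0\cdots0|\Omega_l\rangle|^2=1/M\ge1-\delta^2,\qquad\|\varphi_{\pi,l}\|^2\le e.\tag{3}$$

### 3.2 Products of marginals of the ancilla

For a block $B$, let $\omega_{B,l}$ be the marginal of $\Omega_{l'}$ on $B\cap Q$, averaged over labels $l'$ that agree with $l$ on $B\cap C$ and are uniform elsewhere. For a pattern $\pi$, let $\omega_{\pi,l}$ be the tensor product of the $\omega_{B,l}$ over $B\in\pi$, with $|0\rangle\langle0|$ on the remaining quantum parties.

**Proposition 1.** For every state $\sigma$ on a space $\mathcal H$ and every test $T\le I\otimes\Pi_l$ on $\mathcal H\otimes K$,
$$\operatorname{Tr}T(\sigma\otimes\omega_{\pi,l})\le\max\Big\{\operatorname{Tr}T(\sigma\otimes\hat\varphi_{\pi,l}\hat\varphi_{\pi,l}^\dagger),\ \frac1L\Big\}+\frac{kc}L.$$

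**Proof.** The state $\omega_{\pi,l}$ is an average over independent labels $l'=l'(B)$, one for each $B\in\pi$. Except with probability at most $kc/L$, we have $l'(B)_a\ne l_a$ for all $B\in\pi$ and all $a\in C\setminus B$. Fix labels with this property.

Say that a flag *crosses* $B$ if it has quantum members both inside and outside $B$. The terms of $\Omega_{l'}$ with no crossing flag sum to a product vector across the cut $(B\cap Q,\ Q\setminus B)$. The other terms are orthogonal to that vector already on $Q\setminus B$, where they show a crossing flag. So the marginal on $B\cap Q$ has the form
$$w_B\,\theta_B\theta_B^\dagger+E_B.$$
Here the unit vector $\theta_B$ is proportional to the sum of $a_m|m,l'\rangle$ over patterns whose quantum members all lie in $B$. The operator $E_B\ge0$ is the marginal of the terms with a crossing flag.

Taking the tensor product over $B\in\pi$ gives $w\,\theta\theta^\dagger+E$. Here $\theta$ is a unit vector, $\operatorname{Tr}E=1-w$, and $E$ is a sum of positive product operators, each with at least one factor $E_B$.

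We claim that $\operatorname{Tr}\Pi_lE\le(1-w)/L$. In any basis string occurring in $V_l$, a symbol with flag $S$ is shared by all quantum members of $S$. Normalise a product term with a factor $E_B$, and measure it in the computational basis. Inside $B$ we see a crossing flag $S$, whose value $j$ is uniform given the flags. Some quantum member of $S$ belongs to another tensor factor, and so shows the same symbol with probability at most $1/L$. Since $\Pi_l$ is dominated by the projector onto the strings occurring in $V_l$, the claim follows.

Now consider $\theta$. If a flag $S$ in the factor $\theta_B$ has a classical member outside $B$, its label differs from $l$, and $\Pi_l$ annihilates the term. The surviving terms are exactly those with $m\preceq\pi$. Hence $\Pi_l\theta$ is a multiple of $\hat\varphi_{\pi,l}$ of norm at most one.

The acceptance probability is therefore at most $w\operatorname{Tr}T(\sigma\otimes\hat\varphi_{\pi,l}\hat\varphi_{\pi,l}^\dagger)+(1-w)/L$. Adding the probability of the excluded labels completes the proof. ∎

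### 3.3 The intersection

**Proposition 2.** Let $\mathcal F$ be a family of patterns. Suppose that for each $\pi\in\mathcal F$ there are real numbers $u_{\pi,m}$ with
$$\sum_mu_{\pi,m}\,\chi_m(\pi')=\mathbf 1[\pi'=\pi]\quad(\pi'\in\mathcal F),\qquad\sum_m|u_{\pi,m}|\,a_m^{-1}\le G.$$
Then, for any tests $(T_\pi)_{\pi\in\mathcal F}$ on $\mathcal H$ and any $l$, there is a test $T$ on $\mathcal H\otimes K$ with the following properties.

1. For every state $\rho$ and every unit vector $\xi\in V_l$,
$$\operatorname{Tr}(I-T)(\rho\otimes\xi\xi^\dagger)\le eG^2\Big(\sum_{\pi\in\mathcal F}\sqrt{\operatorname{Tr}(I-T_\pi)\rho}\Big)^2.$$
2. For every state $\sigma$ and every $\pi\in\mathcal F$,
$$\operatorname{Tr}T(\sigma\otimes\omega_{\pi,l})\le\max\{\operatorname{Tr}T_\pi\sigma,\ 1/L\}+kc/L.$$

**Proof.** We suppress $l$. By Fact 1, write $I-T_\pi=J^\dagger R_\pi J$ with projectors $R_\pi$. Let $W$ be the span of the subspaces $\operatorname{ran}R_\pi\otimes\varphi_\pi$. Let $\tilde T$ project onto the orthogonal complement of $W$ in $\mathcal H\otimes\mathbb C^2\otimes V$. Set $T:=(J\otimes I)^\dagger\tilde T(J\otimes I)$.

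For $v\in\mathcal H$, the projector $\tilde T$ annihilates $R_\pi Jv\otimes\hat\varphi_\pi$. Thus
$$\|\tilde T(Jv\otimes\hat\varphi_\pi)\|^2\le\|(I-R_\pi)Jv\|^2=\langle v|T_\pi|v\rangle.$$
Claim 2 now follows from Proposition 1.

For Claim 1, put $\nu_\pi:=\sum_mu_{\pi,m}a_m^{-1}|m\rangle$. Then $\langle\varphi_{\pi'}|\nu_\pi\rangle=\mathbf 1[\pi'=\pi]$ for $\pi'\in\mathcal F$, and $\|\nu_\pi\|\le G$. Consequently the vector
$$Jv\otimes\xi-\sum_\pi\langle\varphi_\pi|\xi\rangle\;R_\pi Jv\otimes\nu_\pi$$
is orthogonal to $W$, and so lies in the range of $\tilde T$. Using (3), we get
$$\|(I-\tilde T)(Jv\otimes\xi)\|\le\sqrt e\,G\sum_\pi\|R_\pi Jv\|.$$
This is Claim 1 for pure $\rho$. Minkowski's inequality, applied to the eigenvectors, gives it for mixed $\rho$. ∎

## 4 The one-shot joint typicality lemmas

It remains to find interpolation formulas that use patterns with few blocks.

**Lemma 2.**

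1. Let $c=0$ and $d=\min\{r-1,\lfloor k/2\rfloor\}$. On $\mathcal F_{k,r}$, the indicator of any partition is a signed sum of at most $r^k$ functions $\chi_m$ with $|m|\le d$. For $r=2$, at most $2^{k/2}$ terms suffice.
2. On the family of all patterns, the indicator of any pattern is a signed sum of at most $(2^c(k+1))^k$ functions $\chi_m$.

**Proof.** A product of functions $\chi_S$ equals $\chi_m$, where $m$ is obtained by repeatedly merging blocks that share a quantum party. Let $\pi=\{B_1,\dots,B_n\}$. For $h\le n$ define
$$f_h:=\prod_{i=1}^h\chi_{B_i}\Big(1-\sum_{j<i}\chi_{B_j\cup B_i}\Big).$$
By induction on $h$, the function $f_h$ is the indicator of the event that $B_1,\dots,B_h$ lie in $h$ distinct blocks. Indeed, when $f_{h-1}=1$, at most one term of the last inner sum is nonzero. The expansion of $f_h$ has $h!$ terms.

For Claim 1, if $n<r$, the required indicator is $f_n$. If $n=r$, it is
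$$f_{r-1}\prod_{v\in B_r}\Big(1-\sum_{j<r}\chi_{B_j\cup\{v\}}\Big).$$
This product says that $B_1,\dots,B_{r-1}$ are blocks, and a partition with at most $r$ blocks is then determined. The number of terms is $n!\le r^k$ in the first case, and $(r-1)!\,r^{|B_r|}\le r^k$ in the second. For $r=2$, take $B_2$ to be the smaller block.

In each term, every block of $m$ contains some $B_i$ with $i\le r-1$, so $|m|\le r-1$. On partitions, deleting the singleton blocks of $m$ does not change $\chi_m$. After this deletion we also have $|m|\le\lfloor k/2\rfloor$.

For Claim 2, the indicator is
$$f_n\ \prod_{i=1}^n\ \prod_{a\in C\setminus B_i}\big(1-\chi_{B_i\cup\{a\}}\big)\prod_{v\in Q\setminus\bigcup_iB_i}\big(1-\chi_{\{v\}}\big).$$
It has at most $n!\,2^{cn}\,2^{k-n}\le(2^c(k+1))^k$ terms. ∎

**Theorem 2 (quantum joint typicality lemma).** Let $2\le r\le k$, $d=\min\{r-1,\lfloor k/2\rfloor\}$ and $0<\delta\le1$. Let $\rho$ be a $k$-partite state, and let $0\le\epsilon_\pi<1$ for $\pi\in\mathcal F_{k,r}$. Fix an integer $L\ge\max_\pi1/\beta_{\epsilon_\pi}(\rho\|\rho_\pi)$.

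There are ancillas of dimension at most $1+2^{k-1}L$, a pure state $\omega$ on them depending only on $k,r,\delta,L$, and a test $T$, such that the following hold for $\rho':=\rho\otimes\omega$ and $\tau:=|0\rangle\langle0|^{\otimes k}$.

1. $P(\rho',\rho\otimes\tau)\le\delta$.
2. The test $T$ rejects each of $\rho'$ and $\rho\otimes\tau$ with probability at most $\Gamma\,\delta^{-2d}\big(\sum_\pi\sqrt{\epsilon_\pi}\big)^2$, where $\Gamma=e(er^3)^k$. For $r=2$ one can take $\Gamma=e\,4^k$.
3. $\operatorname{Tr}T\rho'_\pi\le\beta_{\epsilon_\pi}(\rho\|\rho_\pi)$ for every $\pi\in\mathcal F_{k,r}$.

**Proof.** The support of $\rho$ lies in that of $\rho_\pi$, so a finite $L$ exists. Take $c=0$ and $\omega=\Omega\Omega^\dagger$. Claim 1 follows from (3).

Apply Proposition 2 to the optimal tests $T_\pi$. Lemma 2 and (2) allow $G^2=r^{2k}(er)^k\delta^{-2d}$. For $r=2$ we have $a_S^2=\delta^22^{-k}$, which allows $G^2=4^k\delta^{-2}$. Both $\Omega$ and $|0\cdots0\rangle$ lie in $V$, so Claim 2 follows.

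Finally, $\rho'_\pi=\rho_\pi\otimes\omega_\pi$, and the choice of $L$ gives Claim 3. ∎

**Remark.** For bipartitions with a common error $\epsilon$, Claim 2 is at most $16^k\epsilon/\delta^2$. In the form used in [1], the choice $\delta^3=16^k\epsilon$, when this is at most one, gives
$$\|\rho'-\rho\otimes\tau\|_1\le2(16^k\epsilon)^{1/3},\qquad\operatorname{Tr}(I-T)\rho'\le(16^k\epsilon)^{1/3}.$$
If each party has dimension $D$, then $L=O(D^k/(1-\epsilon)^3)$ suffices, by [1, Proposition 1]. The ancillas stated in [1] have dimension of order $D^{6k(k+1)}$.

We turn to the classical quantum case. Use the ancilla of Section 3 with $r=k+1$, and give each classical party its label. Define
$$\omega:=\mathbb E_l\,|l\rangle\langle l|\otimes\Omega_l\Omega_l^\dagger,\qquad\omega_\pi:=\mathbb E_l\,|l\rangle\langle l|\otimes\omega_{\pi,l},\qquad\tau:=L^{-c}I\otimes|0\rangle\langle0|^{\otimes k},$$
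where $l$ is uniform.

**Theorem 3 (classical quantum joint typicality lemma).** Let $\rho$ be a state that is classical on a register $X$. For each pattern $\pi$, let $\sigma_\pi$ be any state on the same space that is classical on $X$, and let $0\le\epsilon_\pi<1$. Then $P(\rho\otimes\omega,\rho\otimes\tau)\le\delta$, and there is a test $T$, classical on $X$ and on the labels, with the following properties.

1. It rejects each of $\rho\otimes\omega$ and $\rho\otimes\tau$ with probability at most
$$e\big(e\,16^c(k+1)^4\big)^k\,\delta^{-2k}\sum_\pi\epsilon_\pi.$$
2. For every $\pi$, we have $\operatorname{Tr}T(\sigma_\pi\otimes\omega_\pi)\le\beta_{\epsilon_\pi}(\rho\|\sigma_\pi)+(kc+1)/L$.

**Proof.** The distance bound follows from (3). The optimal tests can be taken classical on $X$. Apply Proposition 2 for each value of $X$ and each $l$. Every pattern has at most $k$ blocks, so Lemma 2 and (2) allow
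$$G^2=\big(e\,8^c(k+1)^3\big)^k\delta^{-2k}.$$
Averaging over $X$ and $l$ gives Claim 2. For Claim 1, use in addition the Cauchy–Schwarz inequality and the fact that there are at most $(2^c(k+1))^k$ patterns. ∎

**Remark.** For $\rho'=\rho\otimes\omega$, partial traces and averages over classical registers act separately on the two factors. So the negative hypotheses of [1, Lemma 1] all have the form $\sigma_\pi\otimes\omega_\pi$. Theorem 3 thus replaces the coefficient $2^{2^{ck+4}(k+1)^k}$ of that lemma by a singly exponential one. Its residual term, $(kc+1)/L$, does not involve the dimension of $\rho$.

## 5 Lower bounds

### 5.1 Optimality of the trade-off

The next theorem allows the test to exceed the optimal acceptance probabilities by a factor $\Lambda$.

**Theorem 4.** Let $k\ge3$, $1\le d\le\lfloor k/2\rfloor$ and $\kappa:=\big(8\cdot3^{d+1}(d+1)!\big)^{-2}$. Let $\Lambda\ge1$, $0<\delta^2\le\kappa/2$ and $0<\epsilon\le\delta^{2d+2}/\Lambda$. There is a $k$-partite state $\rho$ with the following property.

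For any ancillas, any product state $\tau$ on them, any $\rho'$ with $P(\rho',\rho\otimes\tau)\le\delta$, and any test $T$ satisfying
$$\operatorname{Tr}T\rho'_\pi\le\Lambda\,\beta_\epsilon(\rho\|\rho_\pi)\qquad(\pi\in\mathcal F_{k,d+1}),$$
we have
$$\operatorname{Tr}(I-T)(\rho\otimes\tau)\ge\tfrac34\,\kappa^d\,\epsilon\,\delta^{-2d}.$$

**Proof.** Put $s:=\delta/\sqrt\kappa$ and $p:=\epsilon s^{-2d}$. The hypotheses imply
$$s^2\le\tfrac12,\qquad2\delta\le s,\qquad\Lambda p\le\kappa s^2.\tag{4}$$
Fix an integer $N\ge1/(ps^{2d-2})$. We shall show that the rejection probability is at least $3p/4$.

*The state.* Call $2d$ of the parties $Z_1,\dots,Z_d,X_1,\dots,X_d$, and group the remaining ones into $X_0$. The group $X_0$ can be empty only if $d\ge2$. The parties hold the following registers.

- Each of the $k$ parties holds a classical share in $\mathbb Z_N$.
- For $j\ge1$, party $X_j$ also holds the classical name $x_j$ of a vector $f_j$. These vectors are independent and uniform on $\{\pm|1\rangle,\dots,\pm|N\rangle\}$.
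- Party $Z_j$ also holds a quantum register $\mathbb C^{N+1}$ with basis $|0\rangle,\dots,|N\rangle$.

Put
$$u_j:=\sqrt{1-s^2}\,|0\rangle+sf_j,\qquad u:=\bigotimes_ju_j,\qquad\psi:=\bigotimes_jf_j.$$
The state $\rho$ is a mixture of two branches. With probability $1-p$, the shares are uniform subject to summing to zero, and the quantum registers are in state $u$. With probability $p$, the shares are uniform and the quantum registers are in state $\psi$. On any proper subset of the parties, the shares are uniform and independent of the branch.

*The negative hypotheses.* For $0\le a\le d$, put $B_{0a}:=X_a$ and $B_{ja}:=Z_j\cup X_a$ for $j\ge1$. A permutation $\gamma$ of $\{0,\dots,d\}$ defines a partition $\pi(\gamma)$ with blocks $B_{j,\gamma(j)}$, an empty block being discarded. This partition belongs to $\mathcal F_{k,d+1}$.

Under $\rho_{\pi(\gamma)}$, all classical variables are independent and uniform. Given their values, the quantum registers are in a product state. The register of $Z_j$ is in state
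$$\zeta_j=(1-p)u_ju_j^\dagger+pf_jf_j^\dagger$$
if $\gamma(j)=j$. Otherwise it is in the average of this state,
$$\bar\zeta=(1-p)(1-s^2)|0\rangle\langle0|+\frac{(1-p)s^2+p}N\sum_{n=1}^N|n\rangle\langle n|.$$

*Each hypothesis alone is easy to reject.* We claim that, for every $\gamma$,
$$\beta_\epsilon(\rho\|\rho_{\pi(\gamma)})\le d\,2^{d+3}p\,s^{2d-2}.\tag{5}$$
Consider tests that accept whenever the shares sum to zero, and otherwise project onto a vector depending on the names $x_j$. Under $\rho_{\pi(\gamma)}$ the shares sum to zero with probability $1/N$.

If $\gamma\ne\mathrm{id}$, project onto $\psi$. This test always accepts $\rho$. Some register is in state $\bar\zeta$, and $\langle f_j|\bar\zeta|f_j\rangle\le1/N$. So the test accepts $\rho_{\pi(\gamma)}$ with probability at most $2/N$, which gives (5).

If $\gamma=\mathrm{id}$, project onto the direction of $v:=\psi-s^du$. This vector is orthogonal to $u$, and $\|v\|^2=1-s^{2d}\ge\frac12$. The test rejects $\rho$ with probability at most $ps^{2d}=\epsilon$. Write $\bigotimes_j\zeta_j=(1-p)^duu^\dagger+R$, where $R\ge0$. Then $\operatorname{Tr}R\le dp$ and
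$$\langle\psi|R|\psi\rangle=\big((1-p)s^2+p\big)^d-\big((1-p)s^2\big)^d\le dp\,(2s^2)^{d-1}.$$
Hence
$$\langle v|R|v\rangle\le2\langle\psi|R|\psi\rangle+2s^{2d}\operatorname{Tr}R\le d\,2^{d+1}p\,s^{2d-2}.$$
The test accepts $\rho_{\pi(\mathrm{id})}$ with probability at most $1/N+2\langle v|R|v\rangle$, which again gives (5).

*Vectors inside the perturbed marginals.* Sample all names and shares independently and uniformly. Independently for each party, sample an eigenvector of its ancilla state, with probability equal to the eigenvalue.

Let $\alpha_j$ be the resulting unit vector of the share and ancilla of $Z_j$. Let $\xi_a$ be the resulting unit vector of all registers of $X_a$, with $\xi_0=1$ if $X_0$ is empty. Define random vectors on $B_{ja}$ by
$$g_{0a}:=\xi_a,\qquad g_{ja}:=\sqrt{1-s^2}\,|0\rangle\otimes\alpha_j\otimes\xi_a\quad(j\ge1),$$
$$t_{jj}:=sf_j\otimes\alpha_j\otimes\xi_j\quad(j\ge1),\qquad t_{ja}:=0\quad\text{otherwise}.$$
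The vector $g_{ja}+t_{ja}$ depends only on the variables belonging to $B_{ja}$. Since $1-p\ge\frac12$, the formulas for $\zeta_j$ and $\bar\zeta$ show that
$$\tfrac12\,\mathbb E\,(g_{ja}+t_{ja})(g_{ja}+t_{ja})^\dagger\le(\rho\otimes\tau)^{B_{ja}}.$$

Lemma 1 now supplies vectors $h_{ja}$, depending on the same variables, with $\|h_{ja}\|\le2\delta$. They are such that $b_{ja}:=g_{ja}+t_{ja}+h_{ja}$ satisfies $\frac12\mathbb E\,b_{ja}b_{ja}^\dagger\le(\rho')^{B_{ja}}$. For an empty block we take $h_{00}=0$.

Put $b_\gamma:=\bigotimes_jb_{j,\gamma(j)}$. Its factors are independent, so $\mathbb E\,b_\gamma b_\gamma^\dagger\le2^{d+1}\rho'_{\pi(\gamma)}$. By (5) and the assumption on $T$,
$$\|\sqrt T\,b_\gamma\|\le2^{d+2}\sqrt{d\Lambda p}\;s^{d-1}\le2\cdot3^{d+1}\sqrt{\Lambda p}\;s^{d-1}.\tag{6}$$

*The determinant.* Expand $\sum_\gamma\operatorname{sgn}(\gamma)\,b_\gamma$ by choosing one of $g,t,h$ in each of the rows $j=0,\dots,d$.

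Suppose $g$ is chosen in two rows $j\ne j'$. Each $g_{ja}$ is a tensor product of a vector depending on the row and a vector depending on the column. So the terms for $\gamma$ and $\gamma\circ(j\,j')$ are equal, and they cancel. Thus only choices with at most one $g$ contribute.

Among these choices, suppose $h$ is never chosen. Since $t_{0a}=0$, row $0$ uses $g$ and all other rows use $t$. This forces $\gamma=\mathrm{id}$, and the contribution is $s^d\Psi$, where
$$\Psi:=\psi\otimes\bigotimes_j\alpha_j\otimes\bigotimes_a\xi_a.$$

Each remaining term has at least $d$ factors of type $t$ or $h$, and at least one of these is an $h$. By independence and (4), its norm is at most $2\delta s^{d-1}$. There are at most $3^{d+1}(d+1)!$ such terms, so
$$\Big\|\sum_\gamma\operatorname{sgn}(\gamma)\,b_\gamma-s^d\Psi\Big\|\le2\cdot3^{d+1}(d+1)!\;\delta s^{d-1}.\tag{7}$$

Combining (4), (6) and (7), we obtain
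$$\|\sqrt T\,\Psi\|\le2\cdot3^{d+1}(d+1)!\;\frac{\sqrt{\Lambda p}+\delta}s\le4\cdot3^{d+1}(d+1)!\,\sqrt\kappa=\frac12.$$
The second branch of $\rho$ gives $\rho\otimes\tau\ge p\,\mathbb E\,\Psi\Psi^\dagger$. Hence $T$ rejects $\rho\otimes\tau$ with probability at least $3p/4$. ∎

**Proof of Theorem 1.** For the upper bound, note that $|\mathcal F_{k,r}|\le r^k$, and apply Theorem 2 with $\delta^{2d+2}=e(er^5)^k\epsilon$. For $r=2$, apply it with $\delta^4=16^k\epsilon$.

For the lower bound, let $\delta^2:=\epsilon^{1/(d+1)}\le\kappa/2$, and take the state of Theorem 4 with $\Lambda=1$. Note that $\mathcal F_{k,d+1}\subseteq\mathcal F_{k,r}$. Suppose $\Delta\le\delta^2$ is achievable. Theorem 4 and Fact 2 give
$$\tfrac34\kappa^d\delta^2\le\operatorname{Tr}(I-T)(\rho\otimes\tau)\le(1+\sqrt2)^2\Delta\le6\Delta.$$
So the theorem holds with $c_d=\kappa^d/8$. ∎

**Remark.** The parties $X_a$ in this example are classical. Take $d$ quantum parties $Z_j$ and $d+1$ classical parties $X_a$, and apply Theorem 3 with $\sigma_\pi=\rho_{\pi(\gamma)}$ for the patterns $\{B_{j,\gamma(j)}:j\ge1\}$. The states $\sigma_\pi\otimes\omega_\pi$ are then exactly the products of marginals used in the proof of Theorem 4. Taking $L$ large and $\Lambda=2$ shows that the power $\delta^{-2k}$ in Theorem 3 cannot be improved when $c>k$.

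### 5.2 The perturbation cannot be omitted

With no perturbation, the lemma fails completely, even for two negative hypotheses.

**Proposition 3.** For $0<\epsilon<1$ and $N\ge1$, there is a state $\rho^{XYZ}$, classical on $XY$, with the following property. Let $\Lambda\ge1$. If a test satisfies $\operatorname{Tr}T\sigma\le\Lambda\beta_\epsilon(\rho\|\sigma)$ for both $\sigma=\rho^{XZ}\otimes\rho^Y$ and $\sigma=\rho^{YZ}\otimes\rho^X$, then $\operatorname{Tr}T\rho\le4\Lambda/(\epsilon^2N)$.

**Proof.** Let $(x,y)$ be a uniformly random ordered pair of neighbours in $\{0,1\}^N$, and let $i$ be the coordinate in which they differ. Put
$$u_x:=\bigotimes_{n=1}^N\big(\sqrt{1-\epsilon}\,|0\rangle+(-1)^{x_n}\sqrt\epsilon\,|1\rangle\big),\qquad\psi_{xy}:=\frac{u_x-u_y}{2\sqrt\epsilon}.$$
Let $Z$ be in the pure state $\psi_{xy}$. We have $\psi_{xy}=\sqrt\epsilon\,u_x+\sqrt{1-\epsilon}\,g_{x,i}$, where $g_{x,i}$ is obtained from $u_x$ by replacing its $i$th factor with an orthogonal unit vector. For fixed $x$, the vectors $g_{x,i}$ are orthonormal.

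Under $\rho^{XZ}\otimes\rho^Y$, the strings are neighbours with probability $q=N2^{-N}$, and $Z$ is in state $\zeta_x=\mathbb E_i\,\psi_{xy}\psi_{xy}^\dagger$. The test that accepts only neighbours and then projects onto $g_{x,i}$ shows that $\beta_\epsilon\le q/N$.

We may take $T$ classical on $XY$, with components $T_{xy}$. The hypothesis gives $\mathbb E\operatorname{Tr}T_{xy}\zeta_x\le\Lambda/N$, where the expectation is over neighbours. The mean $\bar\psi_x:=\mathbb E_i\,\psi_{xy}$ satisfies $\bar\psi_x\bar\psi_x^\dagger\le\zeta_x$, and lies within $N^{-1/2}$ of $\sqrt\epsilon\,u_x$. Therefore
$$\|\sqrt{T_{xy}}\,u_x\|\le\frac{\sqrt\Lambda+1}{\sqrt{\epsilon N}}.$$
By symmetry the same bound holds for $u_y$. The definition of $\psi_{xy}$ now gives $\operatorname{Tr}T\rho\le(\sqrt\Lambda+1)^2/(\epsilon^2N)\le4\Lambda/(\epsilon^2N)$. ∎

## 6 Conclusion and open problems

We have found the exact exponent of the error in the quantum joint typicality lemma, for every $k\ge3$ and every bound on the number of blocks. Tensoring with a fixed ancilla attains it, and no state dependent perturbation does better. In particular, the linear error of the classical intersection is unattainable even for three parties. This is a limitation of the lemma. It is not a converse for any coding problem, since a decoder need not be built from such a test.

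Two questions remain open. First, our upper and lower bounds agree in their dependence on $\epsilon$, but not in their dependence on $k$. Second, if the perturbation is measured in trace distance instead of infidelity, Theorems 1 and 2 place the optimal error only between $\Omega(\epsilon^{1/(d+1)})$ and $O(\epsilon^{1/(2d+1)})$.

## References

[1] P. Sen, Unions, intersections and a one-shot quantum joint typicality lemma, *Sādhanā* 46, 57 (2021). arXiv:1806.07278.

[2] P. Sen, Inner bounds via simultaneous decoding in quantum network information theory. arXiv:1806.07276.

[3] O. Fawzi, P. Hayden, I. Savov, P. Sen and M. M. Wilde, Classical communication over a quantum interference channel, *IEEE Trans. Inf. Theory* 58, 3670–3691 (2012).

[4] D. Ding, H. Gharibyan, P. Hayden and M. Walter, A quantum multiparty packing lemma and the relay channel. arXiv:1809.10149.

[5] F. Gouiaa and A. Padakandla, Simultaneous decoding of classical coset codes over 3-user quantum interference channel: new achievable rate regions. arXiv:2503.07804.

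[6] M. M. Wilde, Quantum simultaneous decoding via pretty-good measurements of tilted states. arXiv:2610.15955.

[7] M. Mosonyi, Z. Szilágyi and M. Weiner, On the error exponents of binary state discrimination with composite hypotheses. arXiv:2011.04645.

[8] B. Collins, The failure of simultaneous quantum typicality. arXiv:2609.25726.

[9] L. Wang and R. Renner, One-shot classical-quantum capacity and hypothesis testing, *Phys. Rev. Lett.* 108, 200501 (2012).

[10] A. Uhlmann, The "transition probability" in the state space of a ∗-algebra, *Rep. Math. Phys.* 9, 273–279 (1976).
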